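\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{strategy}{Strategy}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multi-Pivot Quicksort]{Multi-Pivot Quicksort: Lower Order Terms, Pivot Sampling and the Limits of Optimality}
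\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the expected number of key comparisons of quicksort with the partitioning strategy ``Count'' for any number $K$ of pivots, any pivot sampling scheme and any cutoff. We obtain an exact formula and an expansion with explicit linear, logarithmic and constant terms. Without sampling, the expansion has the shape conjectured by Holmgren, Ischebeck, Krenn, Lesny and Neininger if $K\le6$, whereas the conjecture fails for every $K\ge7$.

We also show that ``Count'' is not optimal for $K\ge3$ once comparisons of different elements may be interleaved. The best strategy improves the linear term of the sorting cost, but has the same leading and logarithmic terms.
\end{abstract}

\maketitle

\section{Introduction}

Multi-pivot quicksort~\cite{Hen,ADK} splits its input at $K\ge1$ pivots at once. We consider it together with two common refinements, pivot sampling and a cutoff. Put $m=K+1$, fix a vector $a=(a_1,\dots,a_m)$ of positive integers, let $k=a_1+\dots+a_m-1$, and fix an integer $w\ge k$. A list of $n<w$ distinct elements is sorted by some direct method. A longer list is treated in three steps.
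\begin{itemize}
\item The first $k$ elements (the \emph{sample}) are sorted. Those of ranks $a_1$, $a_1+a_2$, \dots, $a_1+\dots+a_K$ become the pivots. They divide the other elements into \emph{classes} $1,\dots,m$.
\item The class of each of the remaining $n-k$ elements is found by comparing it with pivots. The rule that selects these comparisons is the \emph{partitioning strategy}.
\item Each class, taken in its original order, is sorted recursively. As usual, what was learned about the sample is not reused.
\end{itemize}
The choice $a=(1,\dots,1)$ means that there is no sampling.

We count key comparisons, and the input is a uniformly random permutation. The direct method costs $u_n$ comparisons on average, and sorting the sample costs $\sigma$ on average. These numbers are parameters of the analysis.

The dual-pivot algorithm of Yaroslavskiy, Bentley and Bloch needs $1.9\,n\log n+O(n)$ comparisons~\cite{WNN}. Aum\"uller and Dietzfelbinger~\cite{AD} lowered the coefficient to $1.8$ with the strategy ``Count'', which is guided by the class sizes seen so far. Aum\"uller, Dietzfelbinger and Klaue~\cite{ADK} extended this strategy to all $K$. For $K=2$, without sampling or cutoff, Aum\"uller, Dietzfelbinger, Heuberger, Krenn and Prodinger~\cite{ADHKP} proved that ``Count'' is optimal. They found its exact cost and deduced an expansion of the form
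\begin{equation}\label{eq:shape}
 \alpha n\log n+An+B\log n+C+O(1/n).
\end{equation}
They left open the extensions to sampling, to a cutoff and to more pivots. With sampling, only leading terms were available~\cite{AD,ADK,NWM}.

The strongest result for general $K$ that we know of is due to Holmgren, Ischebeck, Krenn, Lesny and Neininger~\cite{HIKLN}. Besides the variance and a limit law (for $K=2$ see~\cite{NS}), they show that the mean without sampling is $\alpha n\log n+An+o(n)$, where $\alpha$ is identified and $A$ is some constant. They report that Heuberger and Krenn have established~\eqref{eq:shape} for $K\le4$, and they conjecture that~\eqref{eq:shape} holds for all $K$.

Our first aim is to carry out the three extensions simultaneously, and thereby to decide this conjecture. Our second aim concerns optimality. The strategies in~\cite{ADK,HIKLN} finish one element before they touch the next. With two pivots this is no restriction~\cite{AD,ADHKP}. We show that it is one for three or more pivots, and we determine which terms of the expansion it affects.

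\section{Overview and Results}

We write $[\mathit{expr}]$ for $1$ or $0$ according as $\mathit{expr}$ is true or false. Further, $H_n$ is the $n$-th harmonic number, $\gamma$ is the Euler--Mascheroni constant, and $\psi=\Gamma'/\Gamma$. For a vector $x$ we put $|x|=\sum_i|x_i|$ and $x(I)=\sum_{i\in I}x_i$. The unit vectors are $e_1,\dots,e_m$. Implied constants may depend on the parameters of the algorithm, but never on the strategy.

\subsection*{Part~\ref{part:one}: Classifying One Element}
Let $g(M)$ be the expected cost of classifying the $M$-th input element with ``Count''. We show that
\[
 g(M)=\mu+\sum_{j=0}^k\frac{\rho_j(M)}{M-j}
\]
with periodic rational numerators (Theorem~\ref{thm:g}). Their sum is a constant $b$, which a coupling argument identifies in terms of the leaf depths of a random optimal search tree.

\subsection*{Part~\ref{part:two}: Multi-Pivot Quicksort}
Our main result is the following; see Theorem~\ref{thm:main} for the full statement and an exact formula.

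\begin{theorem*}
For all $K$, $a$ and $w$, the average number of comparisons of quicksort with strategy ``Count'' is
\[
 \alpha n\log n+An+\Bigl(\alpha-\frac bK\Bigr)\log n+C+\Omega(n)+O(1/n)
\]
with explicit constants. Here $\Omega(n)$ is a finite sum of oscillating terms, one for each non-real root of an explicit polynomial in the half-plane $\Re s>-1$. If a root lies on the line $\Re s=-1$, the error is $O(n^{-1+\eps})$ for every $\eps>0$.
\end{theorem*}

Without sampling, \eqref{eq:shape} holds for $K\le6$. For each $K\ge7$ it fails for all values of $\sigma$ with at most one exception. The oscillation tends to zero for $K\le12$ and, with the same proviso, is unbounded for $K\ge13$ (Corollary~\ref{cor:threshold}). For two pivots we evaluate all constants for the sampling scheme ``tertiles-of-five'' (Corollary~\ref{cor:five}).

\subsection*{Part~\ref{part:three}: How Far ``Count'' Is from Optimal}
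We admit every adaptive order of comparisons between elements and pivots. Then ``Count'' is optimal for all $n$ if and only if $K\le2$. For every $K$, however, it loses only $O(1)$ comparisons per partitioning step (Theorem~\ref{thm:gap}). This yields the expansion of the minimal sorting cost over all strategies (Theorem~\ref{thm:opt}).

\section{Background: Urns and Comparison Trees}\label{sec:background}

We take the input to be an initial segment of an infinite sequence of independent uniform variables on $[0,1]$. Let $D=(D_1,\dots,D_m)$ be the lengths of the intervals into which the pivots cut $[0,1]$. Then $D$ has the Dirichlet distribution with parameter $a$. Given $D$, the classes of the elements outside the sample are independent with distribution $D$.

For $M>k$, let $X^{(M)}_i-1$ be the number of elements of class $i$ among the first $M-1$ elements. Thus $X^{(k+1)}=a$ and $|X^{(M)}|=M$. Given the classes of these elements, $D$ is Dirichlet with parameter $X^{(M)}$ and has mean $X^{(M)}/M$. Hence the $M$-th element has class $i$ with probability $X_i^{(M)}/M$. This is the P\'olya urn used in~\cite{ADHKP}.

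Alternatively, the ranks $S_1<\dots<S_k$ of the sample among the first $M-1$ elements form a uniform $k$-subset of $\{1,\dots,M-1\}$. With $S_0=0$ and $S_{k+1}=M$ we have
\begin{equation}\label{eq:ranks}
 X^{(M)}_i=S_{a_1+\dots+a_i}-S_{a_1+\dots+a_{i-1}},\qquad
 \P(X^{(M)}=x)=\frac{\prod_i\binom{x_i-1}{a_i-1}}{\binom{M-1}{k}}.
\end{equation}

A \emph{tree} on an interval $I\subseteq\{1,\dots,m\}$ is a full binary tree whose leaves are the members of $I$ in increasing order. We identify a node with the interval of leaves below it. Each inner node carries the pivot that separates its children. Pivot $j$ separates the classes $j$ and $j+1$, and it is \emph{inside} $I$ if both belong to $I$. Let $d_T$ be the vector of leaf depths of $T$, which determines $T$. Put
\[
 \ell_T(x)=\sum_{i\in I}d_T(i)\,x_i,\qquad f_I(x)=\min_{T\text{ on }I}\ell_T(x).
\]
If no interval is mentioned, then $I=\{1,\dots,m\}$, and we write $f$ for $f_I$. We fix a linear order on the trees and let $T(x)$ be the first tree with $\ell_T(x)=f(x)$.

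\begin{strategy}[``Count'' \cite{AD,ADK,HIKLN}]
For $M=k+1,\dots,n$, search for the $M$-th element in the tree $T(X^{(M)})$.
\end{strategy}

Let $P_n$ be the resulting partitioning cost, including the sorting of the sample. However ties are broken, we have
\begin{equation}\label{eq:P}
 \E P_n=\sigma+\sum_{M=k+1}^n g(M)\quad(n\ge k),\qquad g(M)=\frac{\E f(X^{(M)})}{M}.
\end{equation}

\begin{lemma}\label{lem:sep}
Let $v=d_T-d_{T'}$ for trees $T\ne T'$. Let $v'$ be a unit vector $e_i$, or let $v'=d_T-d_{T''}$ for a third tree $T''$. Then
\[
 \P(|v\cdot D|\le r,\ |v'\cdot D|\le r')=O(rr')\qquad(r,r'>0).
\]
In particular, almost surely a single tree minimizes $\ell_T(D)$.
\end{lemma}

\begin{proof}
Every depth vector $d$ satisfies $\sum_i2^{-d(i)}=1$. The left-hand side is strictly convex along each line, so no three depth vectors are collinear. It is strictly monotone in each coordinate, so $v$ is not a multiple of $e_i$. Thus $v$ and $v'$ are linearly independent. As $D$ has a bounded density on the simplex, the probability is at most a constant times the volume of $\{x\in[0,1]^m: |v\cdot x|\le r,\ |v'\cdot x|\le r'\}$, which is $O(rr')$.
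\end{proof}

\part{Classifying One Element}\label{part:one}

This part deals with the sequence $g(M)$. Its behavior is governed by the constants
\begin{equation}\label{eq:mub}
 \mu=\E f(D),\qquad
 b=\tfrac12\,\E\bigl(d_{T(D)}\cdot(a-(k+1)D)\bigr)
  =\tfrac12\bigl(\E\,\ell_{T(D)}(a)-(k+1)\mu\bigr).
\end{equation}
Without sampling, $\ell_{T(D)}(a)$ is the external path length of the optimal tree. Section~\ref{sec:coupling} gives the first two terms of $g(M)$, and Section~\ref{sec:cones} gives its exact form.

\section{A Coupling Approach}\label{sec:coupling}

\begin{proposition}\label{prop:b}
We have $M(g(M)-\mu)\to b$ as $M\to\infty$.
\end{proposition}

\begin{proof}
We construct copies of $D$ and $X^{(M)}$ such that $X^{(M)}-MD$ is bounded. Let $U_1,\dots,U_k$ be independent and uniform on $[0,1]$, with order statistics $U_{(r)}$, and let $D$ be defined by this sample. For $j=1,\dots,k$, let $R_j$ be the $\lceil(M-j)U_j\rceil$-th smallest member of $\{1,\dots,M-1\}\setminus\{R_1,\dots,R_{j-1}\}$. The $R_j$ form a uniform $k$-subset $S_1<\dots<S_k$, and we define $X^{(M)}$ by~\eqref{eq:ranks}. With $\eta(y)=\lceil y\rceil-y$ we have
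\begin{equation}\label{eq:R}
 R_j-MU_j=\#\{i<j:R_i<R_j\}-jU_j+\eta((M-j)U_j),
\end{equation}
which is at most $k$ in absolute value. As $f$ is Lipschitz and homogeneous, $f(X^{(M)})-Mf(D)$ is uniformly bounded. Its mean is $M(g(M)-\mu)$.

Almost surely $f$ is linear near $D$, by Lemma~\ref{lem:sep}. So almost surely, for all large $M$, the $R_j$ are ordered like the $U_j$ and
\[
 f(X^{(M)})-Mf(D)=d_{T(D)}\cdot(X^{(M)}-MD)=\sum_{r=1}^k\zeta_r\,(S_r-MU_{(r)}).
\]
Here the $\zeta_r$ are bounded functions of $D$. By bounded convergence, we may compute the limit of the mean from the last sum, with $R_i<R_j$ replaced by $U_i<U_j$ in~\eqref{eq:R}. We may also replace $\eta$ by $1/2$, since $\int_0^1F(y)\eta(My)\,dy\to\frac12\int_0^1F(y)\,dy$ for integrable $F$. (This is Fej\'er's lemma. It is clear for step functions, which are dense in $L^1$.)

Now condition on the order statistics. The index $j$ with $U_j=U_{(r)}$ is uniform on $\{1,\dots,k\}$. Each of the $r-1$ smaller values has an index below $j$ with probability $1/2$. Thus $S_r-MU_{(r)}$ is replaced by
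\[
 \frac{r-1}2-\frac{k+1}2U_{(r)}+\frac12=\frac{r-(k+1)U_{(r)}}2 .
\]
This is also correct for $r=0$ and $r=k+1$, with $U_{(0)}=0$ and $U_{(k+1)}=1$. Taking differences, $X^{(M)}-MD$ is replaced by $(a-(k+1)D)/2$, as required.
\end{proof}

\section{Summation over Cones}\label{sec:cones}

\begin{theorem}\label{thm:g}
There are an integer $q\ge1$ and $q$-periodic functions $\rho_0,\dots,\rho_k\colon\mathbb Z\to\mathbb Q$ such that
\[
 g(M)=\mu+\sum_{j=0}^k\frac{\rho_j(M)}{M-j}\qquad\text{and}\qquad\sum_{j=0}^k\rho_j(M)=b
\]
for all $M>k$. Moreover, $\mu$ is rational, and $\rho_j(M)=0$ if $M\equiv j\pmod q$.
\end{theorem}

The proof gives a finite procedure for computing all these numbers. For two pivots they take a simple form.

\begin{corollary}\label{cor:two}
Let $K=2$. Then we may take $q=2$, so that $\rho_j(M)=\bar\rho_j\,[M-j\text{ odd}]$ with constants $\bar\rho_j$. We have
\[
 b=\frac{\Gamma(a_1+a_3)}{2^{a_1+a_3}\,\Gamma(a_1)\Gamma(a_3)},\qquad
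 \mu=2-\frac{a_1p+a_3(1-p)+2b}{k+1},
\]
where $p=2^{1-a_1-a_3}\sum_{j<a_1}\binom{a_1+a_3-1}{j}$. For $a=(2,2,2)$ we have $\bar\rho_j=\binom5j(j-3)^2/64$.
\end{corollary}

The cones on which $f$ is linear appear in~\cite{HIKLN}. To our knowledge, the computations of Heuberger and Krenn for $K\le4$ also sum over their lattice points, and we do not claim this idea. The summation technique is classical; see~\cite[Chapter~4]{Sta}.

\begin{proof}[Proof of Theorem~\ref{thm:g}]
For $M\ge0$ let
\[
 Q(M)=\sum_{\substack{x_1,\dots,x_m\ge1\\|x|=M}}f(x)\prod_i\binom{x_i-1}{a_i-1}.
\]
Then $Q(0)=\dots=Q(k)=0$, and~\eqref{eq:ranks} gives
\begin{equation}\label{eq:gQ}
 g(M)=\frac{k!\,Q(M)}{M(M-1)\cdots(M-k)}.
\end{equation}

Cut the orthant along the hyperplanes $\ell_T=\ell_{T'}$ and triangulate rationally. This writes the open orthant as a finite disjoint union of relatively open simplicial cones. On each of them the summand of $Q$ is a polynomial $F$ with rational coefficients and $F(0)=0$. Let $v_1,\dots,v_d$ be integer generators of such a cone. Its lattice points have the generating function
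\[
 \sum_x y^x\Big/\prod_{l=1}^d(1-y^{v_l}),
\]
where $x$ runs over the lattice points $\sum_lc_lv_l$ with $0<c_l\le1$. The contribution of the cone to $\sum_MQ(M)z^M$ is obtained by applying $F(y_1\partial_1,\dots,y_m\partial_m)$ and setting all $y_i=z$. It is a rational function whose denominator divides a power of $1-z^q$, where $q$ is a common multiple of all the numbers $|v_l|$ that occur.

If all $|y_i|>1$, the generating function expands into monomials with exponents $x-\sum_ln_lv_l$, $n_l\ge1$. These exponents have no positive entry, and the exponent $0$ is annihilated because $F(0)=0$. So our rational function vanishes as $z\to\infty$. By partial fractions, there are rational polynomials $Q_r$ with $Q(M)=Q_r(M)$ for all $M\ge0$ with $M\equiv r\pmod q$.

Since $g(M)\to\mu$, a partial fraction decomposition of~\eqref{eq:gQ} in each residue class gives the asserted formula, with rational $\mu$ and
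\begin{equation}\label{eq:rho}
 \rho_j(r)=(-1)^{k-j}\binom kjQ_r(j).
\end{equation}
If $r\equiv j$, then $Q_r(j)=Q(j)=0$. Finally, $\sum_j\rho_j(r)=b$ by Proposition~\ref{prop:b}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Here $f(x)=x_1+2x_2+x_3+\min(x_1,x_3)$. The generators $e_1$, $e_2$, $e_3$, $e_1+e_3$ suffice, so $q=2$. The vector $d_{T(D)}$ is $(2,2,2)-e_1$ if $D_1>D_3$, which has probability $p$, and it is $(2,2,2)-e_3$ if $D_3>D_1$.

Write $D=G/|G|$ with independent gamma variables $G_i$ of shape $a_i$. Then $|G|$ is independent of $D$ and has mean $k+1$, so
\[
 2b=\E\bigl((G_1-a_1)[G_1>G_3]\bigr)+\E\bigl((G_3-a_3)[G_3>G_1]\bigr).
\]
Since $\E((G_1-a_1)[G_1>y])=y^{a_1}e^{-y}/\Gamma(a_1)$, each summand equals the stated value of $b$. The formula for $\mu$ now follows from~\eqref{eq:mub}.

Let $a=(2,2,2)$. The linear part of $f$ contributes a polynomial to $Q$. The minimum contributes the generating function
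\[
 \frac{z^2}{(1-z)^2}\sum_{l\ge1}\Bigl(\sum_{x\ge l}(x-1)z^x\Bigr)^2=\frac{z^6(2+4z+4z^2)}{(1-z)^7(1+z)^3}.
\]
Expansion at $z=-1$ shows that $Q(M)$ is a polynomial plus $(-1)^M(M-3)^2/128$. As $Q(j)=0$, we get $Q_r(j)=-(-1)^j(j-3)^2/64$ for odd $r-j$. We insert this into~\eqref{eq:rho}.
\end{proof}

\part{Multi-Pivot Quicksort}\label{part:two}

We now pass from a single element to the whole algorithm. Section~\ref{sec:rec} solves the quicksort recurrence for arbitrary partitioning costs, and Section~\ref{sec:part} evaluates the partitioning cost of ``Count''. The two are combined in Section~\ref{sec:main}.

\section{Solving the Recurrence}\label{sec:rec}

It is convenient to index sequences by $N=n+1$. For a sequence $\varphi(1),\varphi(2),\dots$ put
\[
 (\cE\varphi)(N)=\sum_{i=1}^m\E\varphi(X_i^{(N)})\quad(N>k),\qquad(\cE\varphi)(N)=0\quad(N\le k).
\]
We call $\varphi-\cE\varphi$ the \emph{toll} of $\varphi$. It determines $\varphi$, because $X_i^{(N)}<N$.

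Permuting the values within a class changes neither the pivots nor the classes. So the recursive calls receive lists in random order, of lengths $X_i^{(N)}-1$. For $N>w$, the toll of the expected sorting cost is therefore the expected partitioning cost.

Recurrences of this type are well understood through differential equations; see Hennequin~\cite{Hen}, Chern, Hwang and Tsai~\cite{CHT}, and Fill and Kapur~\cite{FK}. The two lemmas below are variants of their transfer theorems, for which we give direct proofs.

Define the rational functions
\[
 \Lambda^{(i)}(s)=\prod_{j=a_i}^k\frac j{j+s},\qquad
 \Lambda=\sum_{i=1}^m\Lambda^{(i)},\qquad
 \Lambda_J=\sum_{i:\,a_i\le J}\Lambda^{(i)}.
\]
By a \emph{root} we mean a zero of the polynomial $(1-\Lambda(s))\prod_{j=\min a_i}^k(s+j)$. Every pole of $\Lambda_J/(1-\Lambda)$ is a root. We set
\begin{gather*}
 \cH=-\Lambda'(1)=\sum_i\frac{a_i}{k+1}(H_{k+1}-H_{a_i}),\qquad
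 \cH_0=-\Lambda'(0)=\sum_i(H_k-H_{a_i-1}),\\
 \omega_J=\Lambda_J(1)=\sum_{i:\,a_i\le J}\frac{a_i}{k+1}.
\end{gather*}
Note that $\Lambda(0)=m$, that $\Lambda(1)=1$, and that $\Lambda$ decreases on $(-1,\infty)$. So $1$ is a simple root and the only root in this interval. All other roots have real part less than $1$, since $|\Lambda(s)|<1$ for $\Re s\ge1$, $s\ne1$.

One step of the urn multiplies the mean of $\Gamma(X^{(N)}_i+s)/\Gamma(X^{(N)}_i)$ by $(N+s)/N$. By induction,
\begin{equation}\label{eq:eigen}
 \E\,\frac{\Gamma(X_i^{(N)}+s)}{\Gamma(X_i^{(N)})}=\Lambda^{(i)}(s)\,\frac{\Gamma(N+s)}{\Gamma(N)}\qquad(N>k).
\end{equation}

\begin{lemma}\label{lem:exact}
The sequence with toll $\tau$ is
\[
 \varphi(N)=\tau(N)+\sum_{J=1}^{N-1}\frac{\tau(J)}J\sum_{\lambda\text{ root}}\Res_{s=\lambda}\frac{\Lambda_J(s)}{1-\Lambda(s)}\prod_{j=J+1}^{N-1}\Bigl(1+\frac sj\Bigr).
\]
\end{lemma}

\begin{proof}
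By linearity we may take $\tau(N)=[N=J]$. The function
\[
 E_s(N,J)=\frac{\Gamma(N+s)\,\Gamma(J)}{\Gamma(N)\,\Gamma(J+s+1)}
\]
is rational in $s$ of degree $N-J-1$. It equals $1/(J+s)$ for $N=J$, and it is the polynomial $J^{-1}\prod_{j=J+1}^{N-1}(1+s/j)$ for $N>J$. Let $\oint$ denote $1/(2\pi\ii)$ times the integral over a circle enclosing all poles. Then $\oint E_s(N,J)\,ds=[N=J]$. Put
\[
 G(N)=\oint E_s(N,J)\frac{\Lambda_J(s)}{1-\Lambda(s)}\,ds .
\]
The degree of $\Lambda_J$ is at most $\min(-1,J-k-1)$. For $N\le\max(J,k)$ the integrand is thus $O(s^{-2})$, and $G(N)=0$. For $N>k$, two applications of~\eqref{eq:eigen} give
\[
 (G-\cE G)(N)=\oint E_s(N,J)\Lambda_J(s)\,ds=\sum_{i:\,a_i\le J}\P(X_i^{(N)}=J)=(\cE\tau)(N),
\]
where the last step uses $X_i^{(N)}\ge a_i$. Hence $\tau+G$ has toll $\tau$, and the residue theorem gives the formula.
\end{proof}

\begin{lemma}\label{lem:transfer}
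Let $-1<\theta\le1$, and suppose that no root has real part $-\theta$. If $\varphi$ has toll $\tau(N)=O(N^{-\theta})$, then
\[
 \varphi(N)=\sum_{\Re\lambda>-\theta}\Res_{s=\lambda}\frac{\Gamma(N+s)}{\Gamma(N)}\frac{\tilde\tau(s)}{1-\Lambda(s)}+O(N^{-\theta}),
\]
where the sum is over roots and
\[
 \tilde\tau(s)=\sum_{J\ge1}\frac{\tau(J)\Lambda_J(s)\Gamma(J)}{\Gamma(J+s+1)}.
\]
The same holds with $o$ in place of both $O$'s. The root $1$ contributes
\[
 \frac N\cH\sum_{J\ge1}\frac{\omega_J\,\tau(J)}{J(J+1)}.
\]
\end{lemma}

\begin{proof}
Write the residues in Lemma~\ref{lem:exact} as integrals over small circles which avoid the integers and the line $\Re s=-\theta$. By Stirling's formula, $E_s(N,J)=O(J^{-1}(N/J)^{\Re s})$ on these circles, uniformly in $N,J\ge1$. On a circle to the left of the line, the sum over $J<N$ is $O(N^{-\theta})$. On a circle to the right of it, the sum over all $J$ converges uniformly, and its part with $J\ge N$ is $O(N^{-\theta})$. Both estimates become $o(N^{-\theta})$ if $\tau(N)=o(N^{-\theta})$.
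\end{proof}

\section{Cost of One Partitioning Step}\label{sec:part}

An exact expression for $\E P_n$ is given by~\eqref{eq:P} and Theorem~\ref{thm:g}. We need the following two consequences.

\begin{proposition}\label{prop:P}
We have $\E P_n=\mu(n+1)+bH_n+c+O(1/n)$ with
\[
 c=\sigma-(k+1)\mu-b(\gamma+\log q)-\frac1q\sum_{r=k+1}^{k+q}\sum_{j=0}^k\rho_j(r)\,\psi\Bigl(\frac{r-j}q\Bigr).
\]
Moreover,
\[
 \Xi:=\sum_{M>k}\frac{g(M)-\mu}{M+1}
 =\frac1q\sum_{r=k+1}^{k+q}\sum_{j=0}^k\frac{\rho_j(r)}{j+1}\biggl(\psi\Bigl(\frac{r+1}q\Bigr)-\psi\Bigl(\frac{r-j}q\Bigr)\biggr).
\]
\end{proposition}

\begin{proof}
Insert Theorem~\ref{thm:g} and split the sums into residue classes modulo $q$. Then use
\[
 \sum_{\substack{r\le M\le n\\M\equiv r}}\frac1{M-j}=\frac1q\Bigl(\log\frac nq-\psi\Bigl(\frac{r-j}q\Bigr)\Bigr)+O(1/n)\qquad(-1\le j\le k)
\]
and, for $\Xi$, the identity $\frac{j+1}{(M-j)(M+1)}=\frac1{M-j}-\frac1{M+1}$.
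\end{proof}

In particular, the price of not knowing $D$ in advance is $b\log n+O(1)$. In~\cite{HIKLN} it is bounded by $O(\log^2n)$.

\section{Main Results on the Sorting Cost}\label{sec:main}

Let $C_n$ be the sorting cost with strategy ``Count'', and let $\tau$ be the toll of $N\mapsto\E C_{N-1}$. Thus $\tau(N)=\E P_{N-1}$ for $N>w$. For $N\le w$ it is the toll of $N\mapsto u_{N-1}$, which is explicit by~\eqref{eq:ranks}. We put $P_n=0$ for $n<k$.

\begin{theorem}\label{thm:main}
For all $K$, $a$, $w$ and $n\ge0$, the average number of comparisons is
\[
 \E C_n=\tau(n+1)+\sum_{J=1}^{n}\frac{\tau(J)}J\sum_{\lambda\text{ root}}\Res_{s=\lambda}\frac{\Lambda_J(s)}{1-\Lambda(s)}\prod_{j=J+1}^{n}\Bigl(1+\frac sj\Bigr).
\]
If no root has real part $-1$, then
\begin{equation}\label{eq:main}
 \E C_n=\alpha n\log n+An+B\log n+C+\Omega(n)+O(1/n).
\end{equation}
Otherwise this holds with error $O(n^{-1+\eps})$ for every $\eps>0$. The constants are
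\[
 \alpha=\frac\mu\cH,\qquad A=\alpha\gamma+\beta,\qquad B=\alpha-\frac bK,\qquad
 C=B\gamma+\frac{3\alpha}2+\beta-\frac cK-\frac{b\cH_0}{K^2},
\]
where
\[
 \cH\beta=\Xi+\frac\sigma{k+1}-\mu-\alpha\sum_{N=1}^k\frac{\omega_NH_N}{N+1}
 +\sum_{N=1}^w\frac{\omega_N(\tau(N)-\E P_{N-1})}{N(N+1)}.
\]
The function $\Omega$, given in~\eqref{eq:Omega}, has one summand for each root $\lambda$ with $-1<\Re\lambda<1$. For a simple root this summand is a constant multiple of $\Gamma(n+1+\lambda)/n!\sim n^\lambda$.
\end{theorem}

The first corollary decides the conjecture of~\cite{HIKLN} on the mean. The method of sorting the pivots is left arbitrary there.

\begin{corollary}\label{cor:threshold}
Let $a=(1,\dots,1)$. If $K\le6$, then $\E C_n$ has the form~\eqref{eq:shape}. If $K\ge7$, then
\[
 \E C_n=\alpha n\log n+An+B\log n+C+\Re(\kappa n^\lambda)+o(n^{\Re\lambda})
\]
with $\kappa\in\mathbb C$ and a non-real $\lambda$ that depends only on $K$. We have $-1<\Re\lambda<0$ for $7\le K\le12$, and $0<\Re\lambda<1$ for $K\ge13$. For fixed $K\ge7$, $w$ and $(u_n)$, there is at most one value of $\sigma$ with $\kappa=0$.
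\end{corollary}

\begin{corollary}\label{cor:five}
Let the two pivots be the second and fourth of five elements, and let $w=5$. Sort samples and short lists by straight insertion, so that $u_n=n(n+3)/4-H_n$ and $\sigma=463/60$. Then
\[
 \E C_n=\frac{185}{114}n\log n+An+\frac{1309}{912}\log n+C+O(1/n)
\]
with
\begin{align*}
 A&=\frac{185}{114}\gamma+\frac{25}{114}\log2-\frac{114355}{38988}=-1.8443\dots,\\
 C&=\frac{1309}{912}\gamma+\frac{29}{912}\log2+\frac{2284589}{6238080}=1.2167\dots.
\end{align*}
\end{corollary}

\begin{remark}
We compare with the known cases. For $a=(1,1,1)$, $w=2$ and $\sigma=1$ one finds $\bar\rho=(\frac18,\frac14,\frac18)$, $\Xi=\frac16\log2$ and $c=\frac14\log2-\frac{31}8$. This gives $A=\frac95\gamma+\frac15\log2-\frac{89}{25}$, $B=\frac{67}{40}$ and $C=\frac{67}{40}\gamma+\frac3{40}\log2+\frac{637}{800}$, as in~\cite{ADHKP}.

For $a=(1,1,1,1)$ we have $\mu=133/72$ by~\cite{HIKLN}. The balanced tree has external path length $8$ and is optimal with probability $4/9$, and the other trees have external path length $9$. Hence $b=7/12$ and $B=707/468$, the value reported in~\cite{HIKLN}.
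\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The exact formula is Lemma~\ref{lem:exact}. Sum~\eqref{eq:eigen} over $i$, and evaluate the result and its derivative at $s=0$ and $s=1$. This shows that for $N>k$ the sequences $1$, $H_{N-1}$ and $NH_N$ have the tolls $-K$, $\cH_0-KH_{N-1}$ and $\cH N$, respectively. Therefore
\[
 \varphi_0(N)=\alpha NH_N-\frac bKH_{N-1}-\frac cK-\frac{b\cH_0}{K^2}
\]
has toll $\mu N+bH_{N-1}+c$ for $N>k$. By Proposition~\ref{prop:P}, the toll $\tau_0$ of $\E C_{N-1}-\varphi_0(N)$ is $O(1/N)$.

We apply Lemma~\ref{lem:transfer} with $\theta=1$, or with $\theta$ slightly below $1$ if a root has real part $-1$. Up to the stated error we obtain $\E C_n=\varphi_0(n+1)+\beta(n+1)+\Omega(n)$, with some constant $\beta$ and
\begin{equation}\label{eq:Omega}
 \Omega(n)=\sum_{-1<\Re\lambda<1}\Res_{s=\lambda}\frac{\Gamma(n+1+s)}{n!}\frac{\tilde\tau_0(s)}{1-\Lambda(s)}.
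\end{equation}
Since $(n+1)H_{n+1}=n\log n+\gamma n+\log n+\gamma+\frac32+O(1/n)$, this is~\eqref{eq:main}.

It remains to find $\beta$, which is the limit of $(\E C_{N-1}-\alpha NH_N)/N$. The numerator has toll $O(\log N)$. Lemma~\ref{lem:transfer} with $\theta$ slightly above $-1$ gives
\[
 \cH\beta=\sum_{N\le k}\omega_N\frac{\tau(N)-\alpha NH_N}{N(N+1)}+\sum_{N>k}\frac{\tau(N)-\mu N}{N(N+1)}.
\]
For $N>k$ we have $\omega_N=1$ and $\E P_{N-1}-\mu N=\sigma-(k+1)\mu+\sum_{k<M<N}(g(M)-\mu)$. Exchanging the order of summation yields
\[
 \sum_{N>k}\frac{\E P_{N-1}-\mu N}{N(N+1)}=\frac\sigma{k+1}-\mu+\Xi,
\]
and the formula for $\beta$ follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The roots are the solutions of $\prod_{j=1}^K(s+j)=(K+1)!$. They are familiar from $m$-ary search trees, where the change of sign at $m=14$ is known~\cite{CLP}. We verify what we need. For $x\ge-1$ and $y>0$ put
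\[
 \Theta_K(x,y)=\sum_{j=1}^K\arg(j+x+\ii y),\qquad
 \Pi_K(x,y)=\prod_{j=1}^K\frac{(j+x)^2+y^2}{(j+1)^2}.
\]
Then $x+\ii y$ is a root if and only if $\Pi_K=1$ and $\Theta_K$ is a positive multiple of $2\pi$. The function $\Pi_K$ increases strictly in $x$ and $y$. The function $\Theta_K$ decreases in $x$ and is non-decreasing in $y$ and $K$. Direct evaluation gives
\[
\begin{array}{c|cccc}
 (K,x_0,y_0)&(6,-1,3.5)&(12,0,2.8)&(7,-1,3.2)&(13,0,2.7)\\\hline
 \Theta_K(x_0,y_0)&6.10\ldots&6.25\ldots&6.40\ldots&6.30\ldots\\
 \Pi_K(x_0,y_0)&2.32\ldots&1.19\ldots&0.82\ldots&0.84\ldots
\end{array}
\]
In each column the factors of $\Pi_K$ exceed $1$ up to some $j$ and are below $1$ afterwards. So the inequalities $\Theta_K<2\pi$ and $\Pi_K>1$ of the first two columns persist for smaller $K$. The reverse inequalities of the last two columns persist for larger $K$.

In the first situation there is no root $x+\ii y$ with $x\ge x_0$ and $y>0$, because $y\le y_0$ gives $\Theta_K<2\pi$ and $y>y_0$ gives $\Pi_K>1$. In the second situation, $\Pi_K=1$ defines a continuous curve $y(x)$ on $[x_0,1]$ with $y(x_0)>y_0$ and $y(1)=0$. Along it $\Theta_K$ passes from above $2\pi$ to $0$, so there is a non-real root with $x_0<x<1$.

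This proves the case $K\le6$. For $K\ge7$, let $\lambda$ be a non-real root with maximal real part. We have shown that $\Re\lambda$ lies in the stated range. The root is simple, as $\sum_j1/(j+\lambda)$ is not real. By the monotonicity of $\Pi_K$, only $\bar\lambda$ has the same real part. The expansion now follows from Theorem~\ref{thm:main}.

Finally, $\E C_{N-1}$ is an affine function of $\sigma$, whose slope $\nu(N)$ has toll $[N>w]$. We claim that
\[
 \nu(N)=\oint\frac{\Gamma(N+s)\,\Gamma(w+1)}{\Gamma(N)\,\Gamma(w+1+s)}\,\frac{ds}{s(1-\Lambda(s))}.
\]
Indeed, for $N\le w$ the integrand is $O(s^{-2})$ and the integral vanishes. For $N>w$ its toll is $\oint\prod_{j=w+1}^{N-1}(1+s/j)\,ds/s=1$ by~\eqref{eq:eigen}. Taking residues, $\nu(N)$ is an affine function of $N$ plus $\Re(\kappa'N^\lambda)+o(N^{\Re\lambda})$ with $\kappa'\ne0$.

Suppose that $\kappa=0$ for two values of $\sigma$. As $\alpha$ and $B$ do not depend on $\sigma$, subtraction shows that $\Re(\kappa'N^\lambda)$ is an affine function of $N$ plus $o(N^{\Re\lambda})$. This is impossible, since $N^{-\Re\lambda}\Re(\kappa'N^\lambda)$ has both $|\kappa'|$ and $-|\kappa'|$ as limit points, whereas an affine function eventually has constant sign.
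\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
Here $a=(2,2,2)$. The roots solve $(s+2)(s+3)(s+4)(s+5)=360$. They are $1$, $-8$ and $(-7\pm\ii\sqrt{71})/2$, so $\Omega=0$. We have $\cH=\frac{19}{20}$ and $\cH_0=\frac{77}{20}$. Corollary~\ref{cor:two} and Proposition~\ref{prop:P} give
\[
 \mu=\frac{37}{24},\qquad b=\frac38,\qquad \Xi=\frac5{24}\log2-\frac1{16},\qquad c=\frac38\log2-\frac{1177}{480}.
\]
The two finite sums in the formula for $\beta$ are $\frac{79}{45}$ and $\frac{137}{360}$. We insert these values into Theorem~\ref{thm:main}.
\end{proof}

\part{How Far ``Count'' Is from Optimal}\label{part:three}

In this part ``Count'' competes with strategies that may put an element aside and return to it later. The results are stated in Section~\ref{sec:general}. Section~\ref{sec:better} constructs a better strategy, and Sections~\ref{sec:regret} and~\ref{sec:bounded} show that no strategy gains much.

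\section{General Partitioning Strategies}\label{sec:general}

The \emph{state} of an element is the interval of classes that are consistent with its comparisons so far. A comparison with a pivot that is not inside the state has a known outcome, so we exclude it.

\begin{definition}
A \emph{strategy} repeatedly selects one of the $n-k$ elements and a pivot inside its state, depending on all earlier outcomes, and compares them. It stops when all states are singletons. It is \emph{sequential} if it finishes each element before starting another.
\end{definition}

A randomized strategy is a mixture of such strategies, so randomization does not lower the expected cost. Among sequential strategies ``Count'' is optimal by the argument of~\cite{ADHKP}: with tree $T$, the next element has conditional expected cost $\ell_T(X^{(M)})/M$, and the choice of $T$ has no effect on later elements.

Let $\E P_n^*$ be the minimal expected partitioning cost over all strategies, and put $\delta_n=\E P_n-\E P_n^*$.

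\begin{theorem}\label{thm:gap}
For all $K$ and $a$, the sequence $\delta_n$ is non-decreasing and has a finite limit $\delta$. We have $\delta=0$ if and only if $K\le2$.
\end{theorem}

The strategy does not influence the inputs of the recursive calls. So the minimal expected sorting cost $\E C_n^*$ is attained by using an optimal strategy in each call.

\begin{theorem}\label{thm:opt}
If no root is purely imaginary, then
\[
 \E C_n^*=\alpha n\log n+A^*n+B\log n+C^*+\Omega^*(n)+o(1),
\]
with $\alpha$ and $B$ as in Theorem~\ref{thm:main} and
\[
 A^*=A-\frac1\cH\sum_{n\ge w}\frac{\delta_n}{(n+1)(n+2)},\qquad C^*=C+A^*-A+\frac\delta K.
\]
Otherwise this holds with error $O(n^\eps)$ for every $\eps>0$. Here $\Omega^*$ is a sum of the form~\eqref{eq:Omega} over the roots with $0<\Re\lambda<1$. We have $A^*<A$ if and only if $K\ge3$. Without sampling and for $K\le12$, we have $\Omega^*=0$ and the error is $o(1)$.
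\end{theorem}

\section{Postponing a Comparison}\label{sec:better}

\begin{proposition}\label{prop:better}
If $K\ge3$, then $\delta_n>0$ for some $n$.
\end{proposition}

\begin{proof}
Let $L=\max_ia_i$ and $(x_1,x_2,x_3,x_4)=(2L,L,L,L)$. For $5\le j\le m$ choose integers $x_j>m(1+x_1+\dots+x_{j-1})$. For each of the weight vectors $x$, $x+e_2$, $x+e_3$, $x+e_4$, an optimal tree first splits off the leaves $m,m-1,\dots,5$ in this order. Indeed, a tree on $\{1,\dots,j\}$ with $j\ge5$ costs less than $2x_j$ if leaf $j$ has depth $1$, and at least $2x_j$ otherwise.

The five trees on $\{1,2,3,4\}$ have the depth vectors
\[
 (2,2,2,2),\quad(1,2,3,3),\quad(1,3,3,2),\quad(2,3,3,1),\quad(3,3,2,1).
\]
Their costs at $x$ are $10L$, $10L$, $10L$, $11L$ and $12L$. Let $T_0$, $T_1$, $T_2$ be the trees on $\{1,\dots,m\}$ that correspond to the first three. Then $T_1$ is optimal at $x$, and $T_0$ is optimal at each of $x+e_2$, $x+e_3$, $x+e_4$. As ties do not affect $\E P_n$, we may assume that ``Count'' makes these choices.

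Let $M=|x|$ and $n=M+1$. We change ``Count'' only when $X^{(M)}=x$ and the state of element $M$ has become $\{2,3,4\}$. We then suspend this element and classify element $M+1$ with $T_0$, at the same cost as ``Count''. Afterwards we finish element $M$ with $T_2$ if element $M+1$ has class $4$, and with $T_1$ otherwise.

This saves one comparison if the two classes are $(4,4)$, loses one if they are $(2,4)$, and makes no difference otherwise. Therefore
\[
 \delta_n\ge\P(X^{(M)}=x)\,\frac{L(L+1)-L^2}{M(M+1)}>0.\qedhere
\]
\end{proof}

For three pivots without sampling, this already applies to $n=6$.

\section{Regret and Information}\label{sec:regret}

The \emph{regret} of a strategy is its expected partitioning cost minus $\sigma+(n-k)\mu$. We distribute it over the single comparisons, a standard device in adaptive control (compare~\cite{BK}). If pivot $j$ splits $I$ into $I'$ and $I''$, let
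\[
 \Delta_{I,j}(x)=x(I)+f_{I'}(x)+f_{I''}(x)-f_I(x)\ge0 .
\]
The \emph{charge} for comparing an element in state $I$ with pivot $j$ is $\Delta_{I,j}(D)/D(I)$.

\begin{lemma}\label{lem:charge}
The regret of a strategy is the expected sum of its charges.
\end{lemma}

\begin{proof}
Give an element in state $I$ the potential $f_I(D)/D(I)$. The total potential starts at $(n-k)f(D)$ and ends at $0$. The history of a run says exactly that each class lies in the current state of its element. So, given $D$ and the history, an element in state $I$ has class $i\in I$ with probability $D_i/D(I)$. A comparison with pivot $j$ therefore lowers the potential on average by $(f_I(D)-f_{I'}(D)-f_{I''}(D))/D(I)$, which is $1$ minus its charge. Summing over the boundedly many steps proves the lemma.
\end{proof}

Next we limit what a strategy can know about the proportions within an interval $I$ of at least two classes. An \emph{$I$-element} is an element outside the sample whose class lies in $I$. Let $n_I$ be their number. An $I$-element is \emph{opened} when it is first compared with a pivot inside $I$. Let $V_1,V_2,\dots$ be the classes of the $I$-elements in order of opening. We continue this sequence beyond $n_I$ by independent draws from $Y=(D_i/D(I))_{i\in I}$.

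Let $\cG$ consist of $(D_i)_{i\notin I}$ and of the classes of all $n-k$ elements, with the classes in $I$ merged into one symbol. Let $\cF_t$ be the $\sigma$-field generated by $\cG,V_1,\dots,V_t$. Put $\widehat Y_t=\E(Y\mid\cF_t)$ and $\eps_t=(t+1)^{-9/20}$.

\begin{lemma}\label{lem:open}
On the event $t<n_I$, the pivot used in the $(t+1)$-st opening is $\cF_t$-measurable. Given $\cG$ and $Y$, the $V_t$ are independent with distribution $Y$. In particular, the joint law of $(\cG,Y,V_1,V_2,\dots)$ does not depend on the strategy. Moreover,
\[
 (\widehat Y_t)_i=\frac{a_i+\#\{l\le t:V_l=i\}}{a(I)+t},\qquad
 \P(|Y-\widehat Y_t|>\eps_t)=O((t+1)^{-2}).
\]
\end{lemma}

\begin{proof}
By the aggregation property of the Dirichlet distribution, $Y$ is Dirichlet with parameter $(a_i)_{i\in I}$ and independent of $\cG$. Given $\cG$ and $Y$, the classes of the $I$-elements are independent with distribution $Y$.

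The data $\cG$ determine the outcome of every comparison, except those of $I$-elements with pivots inside $I$. Hence $\cF_t$ determines the run up to and including the choice of element and pivot for the $(t+1)$-st opening. This element is different from the first $t$, so its class is a fresh draw from $Y$. The formula for $\widehat Y_t$ is the posterior mean, and the tail bound follows from Hoeffding's inequality.
\end{proof}

\section{The Gain Is Bounded}\label{sec:bounded}

Assume $K\ge3$. We compare the regret of an arbitrary strategy and that of ``Count'' with one and the same quantity $\Phi_n$. It measures the loss that comes from confusing the best tree with the second best.

Two trees are \emph{neighbors at $I$} if both have the node $I$, carry different pivots there, and agree outside their subtrees at $I$. Any two distinct trees $T$ and $T'$ have a common node, reached by the same path from the root, at which their pivots differ. If they are not neighbors, exchanging the subtrees at this node gives trees $T_1,T_2\notin\{T,T'\}$ with
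\begin{equation}\label{eq:exchange}
 \ell_{T_1}+\ell_{T_2}=\ell_T+\ell_{T'}.
\end{equation}

Let $W=\{T,T'\}$ be a pair of neighbors at $I=I_W$, where $T$ precedes $T'$ in our fixed order. For a positive probability vector $x$ put
\begin{gather*}
 h_W(x)=\frac{\ell_T(x)-\ell_{T'}(x)}{x(I)},\\
 \Psi_W(x)=\min_{T''\notin W}\ell_{T''}(x)-\max\bigl(\ell_T(x),\ell_{T'}(x)\bigr)-|h_W(x)|.
\end{gather*}
The vector $d_T-d_{T'}$ is supported on $I$. So $h_W(D)$ is a linear function of $Y$, with coefficients of modulus at most $m$. If $\Psi_W(x)>0$, then $W$ consists of the two cheapest trees at $x$, and hence this happens for at most one $W$. We define the losses
\begin{align*}
 L_W(x,T)&=[\Psi_W(x)>0]\max(h_W(x),0),\\
 L_W(x,T')&=[\Psi_W(x)>0]\max(-h_W(x),0).
\end{align*}

We use the notation of Lemma~\ref{lem:open} for $I=I_W$. Let $\widehat D_t=\E(D\mid\cF_t)$. This vector agrees with $D$ outside $I$ and with $D(I)\widehat Y_t$ on $I$. Hence
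\[
 h_W(\widehat D_t)=\E(h_W(D)\mid\cF_t),\qquad|D-\widehat D_t|\le|Y-\widehat Y_t|.
\]
For $t<n_I$ we define two $\cF_t$-measurable guesses. Let $\xi_{W,t}=T$ if the $(t+1)$-st opening uses the pivot that $T$ carries at $I$, and $\xi_{W,t}=T'$ otherwise. Let $\xi^0_{W,t}=T$ if $h_W(\widehat D_t)\le0$, and $\xi^0_{W,t}=T'$ otherwise. By Lemma~\ref{lem:open}, the number
\[
 \Phi_n=\sum_W\E\sum_{0\le t<n_{I_W}}L_W(D,\xi^0_{W,t})
\]
does not depend on the strategy.

\begin{lemma}\label{lem:lower}
The regret of every strategy is at least $\Phi_n-O(1)$.
\end{lemma}

\begin{proof}
We first show that the sum of all charges is at least
\begin{equation}\label{eq:loss}
 \sum_W\sum_{t<n_{I_W}}L_W(D,\xi_{W,t}).
\end{equation}
We may assume that $\Psi_W(D)>0$ for some $W$, which is then unique. Let $I=I_W$, and let $T^*\in W$ be the optimal tree. A non-zero summand equals $|h_W(D)|$. It belongs to an $I$-element that is opened with a pivot other than the one that $T^*$ carries at $I$.

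The comparisons of this element cannot all follow $T^*$. Suppose that they first deviate at the node $J$ of $T^*$, with pivot $j$. Replace the subtree of $T^*$ at $J$ by the best tree on $J$ that carries $j$ at its root, and call the result $T''$. Since subtrees of $T^*$ are optimal, the charge for the deviation is $(\ell_{T''}(D)-\ell_{T^*}(D))/D(J)$. If $T''\in W$, then $J=I$ and the charge is $|h_W(D)|$. If $T''\notin W$, it exceeds $|h_W(D)|$, because $\Psi_W(D)>0$ and $D(J)\le1$. Different summands belong to different elements, so~\eqref{eq:loss} is a lower bound.

By Lemma~\ref{lem:charge}, it remains to replace $\xi$ by $\xi^0$. Fix $W$ and $t$, and abbreviate $h=h_W(D)$, $\hat h=h_W(\widehat D_t)$ and $\eps=\eps_t$. We have
\[
 [t<n_I]\bigl(L_W(D,\xi_{W,t})-L_W(D,\xi^0_{W,t})\bigr)=[\Psi_W(D)>0]\,h\chi,
\]
where $\chi=[t<n_I]\bigl([\xi_{W,t}=T]-[\xi^0_{W,t}=T]\bigr)$ is $\cF_t$-measurable and satisfies $\hat h\chi\ge0$. The indicator $Z=[\Psi_W(\widehat D_t)>0,\ |\hat h|\le m\eps]$ is also $\cF_t$-measurable, so $\E(Zh\chi)=\E(Z\hat h\chi)\ge0$.

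Suppose that $|Y-\widehat Y_t|\le\eps$. Then $|h-\hat h|\le m\eps$ and $|\Psi_W(D)-\Psi_W(\widehat D_t)|\le3m\eps$. We claim that
\begin{equation}\label{eq:switch}
 [\Psi_W(D)>0]\,h\chi\ge Zh\chi-2m\eps\,\bigl[|h|\le2m\eps,\ |\Psi_W(D)|\le3m\eps\bigr].
\end{equation}
If $|\hat h|>m\eps$, then $Z=0$ and $h$ has the sign of $\hat h$, so the left-hand side is non-negative. If $|\hat h|\le m\eps$, then $|h|\le2m\eps$, and $Z$ can differ from $[\Psi_W(D)>0]$ only if $|\Psi_W(D)|\le3m\eps$. This proves the claim.

On the last event in~\eqref{eq:switch} we have $|\ell_T(D)-\ell_{T'}(D)|\le2m\eps$ and $|\ell_T(D)-\ell_{T''}(D)|\le7m\eps$ for some $T''\notin W$. Its probability is $O(\eps^2)$ by Lemma~\ref{lem:sep}. Since $|h|\le m$, Lemma~\ref{lem:open} now gives
\[
 \E\bigl([\Psi_W(D)>0]\,h\chi\bigr)\ge-O\bigl(\eps_t^3+(t+1)^{-2}\bigr).
\]
As $\eps_t^3=(t+1)^{-27/20}$, these errors have a finite sum.
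\end{proof}

\begin{lemma}\label{lem:upper}
The regret of ``Count'' is at most $\Phi_n+O(1)$.
\end{lemma}

\begin{proof}
Let $T_M=T(X^{(M)})$ and $r_M=\ell_{T_M}(D)-f(D)$. Since $\E(D\mid X^{(M)})=X^{(M)}/M$, the regret of ``Count'' is $\sum_{M=k+1}^n\E r_M$.

We evaluate $\Phi_n$ for ``Count'', which opens the elements in input order. If element $M$ is the $(t+1)$-st $I_W$-element, then $\widehat Y_t$ is proportional to the restriction of $X^{(M)}$ to $I_W$. So $\xi^0_{W,t}$ is the first tree in $W$ of minimal cost at $X^{(M)}$, which we call $T_{W,M}$. Given $D$ and $X^{(M)}$, element $M$ is an $I_W$-element with probability $D(I_W)$. Therefore
\[
 \Phi_n=\sum_{M=k+1}^n\E r'_M,\qquad r'_M=\sum_WD(I_W)\,L_W(D,T_{W,M})\ge0 .
\]
Note that $T_{W,M}=T_M$ whenever $T_M\in W$.

Let $\eps=\eps_M$. By Hoeffding's inequality, $|D-X^{(M)}/M|\le\eps$ outside an event of probability $O(M^{-2})$. Assume this bound, and assume that $r_M>r'_M$. Then $T_M\ne T(D)$, and $r_M\le m\eps$ because $T_M$ is optimal at $X^{(M)}/M$.

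Let $W=\{T(D),T_M\}$. If $W$ were a pair of neighbors with $\Psi_W(D)>0$, we would have $r'_M=r_M$. So either $W$ is not a pair of neighbors, or $\Psi_W(D)\le0$. By~\eqref{eq:exchange} in the first case and by the definition of $\Psi_W$ in the second, there is a tree $T''\notin W$ with
\[
 0\le\ell_{T''}(D)-f(D)\le\frac{2m\eps}{\min_iD_i}.
\]
Thus, in addition to $r_M\le m\eps$, we have $\min_iD_i\le\sqrt\eps$ or $\ell_{T''}(D)-f(D)\le2m\sqrt\eps$. By Lemma~\ref{lem:sep} and a union bound over the trees, this has probability $O(\eps^{3/2})$. Consequently
\[
 \E(r_M-r'_M)\le O\bigl(\eps_M^{5/2}+M^{-2}\bigr)=O(M^{-9/8}),
\]
which is summable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
One may treat the first $n$ elements optimally and then classify element $n+1$ as ``Count'' does. Hence $\E P^*_{n+1}\le\E P_n^*+g(n+1)$, that is, $\delta_{n+1}\ge\delta_n$. For $K\ge3$, Lemmas~\ref{lem:lower} and~\ref{lem:upper} show that $\delta_n$ is bounded, and Proposition~\ref{prop:better} gives $\delta>0$.

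For $K=1$ all strategies have the same cost. The case $K=2$ is the optimality theorem of~\cite{ADHKP}, and it also follows from Lemma~\ref{lem:open} with $I=\{1,2,3\}$. There the opening pivot determines the whole tree $T$ used for an element. So the $(t+1)$-st opened element has conditional expected cost $\ell_T(\widehat Y_t)\ge f(\widehat Y_t)$, with equality for ``Count''.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
The sequence $\varphi(N)=\E C_{N-1}-\E C^*_{N-1}$ has the bounded toll $[N>w]\,\delta_{N-1}$. Lemma~\ref{lem:transfer} with $\theta$ slightly below $0$ gives
\[
 \varphi(N)=(A-A^*)N+\Omega_1(N)+O(N^\eps),
\]
where $\Omega_1$ collects the roots with $0<\Re\lambda<1$.

By Theorem~\ref{thm:gap}, the toll of $\varphi+\delta/K$ is $o(1)$. If no root is purely imaginary, Lemma~\ref{lem:transfer} with $\theta=0$ gives an expansion of $\varphi+\delta/K$ of the same form with error $o(1)$. Its linear coefficient must again be $A-A^*$. Subtracting from~\eqref{eq:main} proves the expansion of $\E C_n^*$. The remaining assertions follow from Theorem~\ref{thm:gap} and from the location of the roots in the proof of Corollary~\ref{cor:threshold}.
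\end{proof}

\section{Future Work}

For $K\ge3$ we know $A^*$ only as a convergent series, and we have no description of an optimal strategy. Even for three pivots it would be interesting to find $\delta$ and the rate at which $\delta_n$ approaches it.

We have not decided whether the exceptional value of $\sigma$ in Corollary~\ref{cor:threshold} ever occurs. Finally, it is also conjectured in~\cite{HIKLN} that the limit law is approached at rate $O(n^{-1/2+\eps})$ for all $K$. Theorem~\ref{thm:main} supplies the expansion of the mean that was missing there. It also suggests that the values of $K$ with $\Re\lambda>1/2$ will need separate treatment.

\end{document}
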